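\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Hol}{\mathcal{C}^{0,\alpha}([0,\tau],G^2(E))}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\begin{document}

\title[The area anomaly from a single martingale]{The area anomaly of Markov chains on periodic graphs from a single martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

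\begin{abstract}
Lopusanschi and Simon showed that a Markov chain on a periodic graph converges, in H\"older rough path topology, to a Brownian motion whose L\'evy area has a drift. We give a short proof of their theorem, including the formula for the drift. One bounded correction turns both levels of the lifted chain into a martingale, and this martingale gives both tightness and the law of the limit. The proof uses no central limit theorem, no ergodic theorem and no result on the convergence of stochastic integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{General motivations}

The scaling limit of a differential equation driven by a walk depends on the limit of the walk and also on the limit of the signed area that the walk sweeps out. Rough path theory \cite{FV} keeps track of this pair. For centred i.i.d.\ steps with all moments, the pair converges to Brownian motion and its L\'evy area \cite{BFH}. For a Markov chain on a periodic graph, small loops may favour one orientation, and the limiting area then contains an extra term $t\Gamma$. This is the \emph{area anomaly} of Lopusanschi and Simon \cite{LS}.

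The existing proofs start from another limit theorem and transfer it to the chain. Our aim is to show that this detour is unnecessary. The constants in the theorem are exactly those for which the lifted chain, once compensated, has mean equal to the identity over one excursion. A first-step analysis turns this fact into a martingale. It then suffices to observe that a martingale rough path with Brownian scaling is the It\^o lift of a Brownian motion.

\subsection{Structure of the article}

The rest of the introduction gives an example, the statement and a comparison with earlier proofs. Section~\ref{sec:tools} lists the classical facts that we quote and constructs the martingale. Section~\ref{sec:proof} proves the theorem and discusses the formula for $\Gamma$. Section~\ref{sec:appl} applies the same argument to hidden Markov walks.

\subsection{An easy discrete example}\label{sec:example}

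The following walk on $\Z^2$ comes from \cite{LS}. Let $U_1,U_2,\ldots$ be independent signs with $\Prob(U_k=1)=q\in(0,1)$. The $k$-th step is $U_k$ times a unit vector, which runs cyclically through $e_1,e_2,-e_1,-e_2$. After four steps, the position and the area (defined in \eqref{eq:area} below) are
\[
X_4=(U_1-U_3,\;U_2-U_4),\qquad A^{12}_4=U_1U_2+U_2U_3+U_3U_4-U_1U_4 .
\]
The position is centred, with covariance $8q(1-q)I$, while the area has mean $2(2q-1)^2$.

For $q\neq1/2$, neither the position nor the area is a martingale. Subtract $(2q-1)^2/2$ from the area at each step, so that it is centred over a block of four steps. Then replace the position and the compensated area by their conditional expectations at the end of the current block. The resulting pair is a martingale, and the change is invisible after rescaling. The general proof does the same thing with excursions in place of blocks.

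\subsection{Main result}

\subsubsection{Main theorem}

Let $E=\R^d$. A \emph{periodic graph} is a discrete set $G\subset E$ which is invariant under a lattice $\Lambda$ and has a finite quotient $G_0=G/\Lambda$. A Markov chain $(X_n)_{n\geq0}$ on $G$ is \emph{$\Lambda$-invariant} if its transition matrix satisfies $Q(x+\lambda,y+\lambda)=Q(x,y)$ for $\lambda\in\Lambda$. Let $\xi_n\in G_0$ be the class of $X_n$, and let $(\F_n)$ be the natural filtration. Invariance and the Markov property give:
\begin{itemize}
\item[(M)] given $\F_n$, the law of $(\xi_{n+k},X_{n+k}-X_n)_{k\geq0}$ is a law $\Prob_{\xi_n}$ that depends only on $\xi_n$.
\end{itemize}
In particular $(\xi_n)$ is a finite Markov chain. When it is irreducible, its hitting and return times have moments of all orders.

Write $u\wedge w=u\otimes w-w\otimes u$. The area of a path $x$ started at $0$ is the antisymmetric matrix
\begin{equation}\label{eq:area}
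A_t(x)=\int_0^t x_s\wedge dx_s .
\end{equation}
For a Brownian motion $B$, the same formula with an It\^o integral defines the L\'evy area $A_t(B)$. Set
\begin{equation}\label{eq:v}
T_1=\inf\{n\geq1:\xi_n=\xi_0\},\qquad \beta=\E[T_1],\qquad v=\beta^{-1}\E[X_{T_1}-X_0].
\end{equation}
Let $\Xt_n=X_n-X_0-nv$, extended to real times by linear interpolation, and let $\Xt^{(N)}_t=N^{-1/2}\Xt_{Nt}$. Finally, set
\begin{equation}\label{eq:constants}
\Sigma=\beta^{-1}\E\big[\Xt_{T_1}\otimes\Xt_{T_1}\big],\qquad
\Theta=\beta^{-1}\E\big[A_{T_1}(\Xt)\big].
\end{equation}
The group $G^2(E)$, its dilations $\delta_r$ and the H\"older space $\Hol$ are recalled in Section~\ref{sec:group}.

\begin{theorem}[Lopusanschi--Simon]\label{thm:main}
Let $(X_n)$ be a $\Lambda$-invariant Markov chain on a periodic graph, with bounded increments and any initial law, such that $(\xi_n)$ is irreducible. For all $\tau>0$ and $0<\alpha<1/2$,
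\begin{equation}\label{eq:general}
\big(\Xt^{(N)}_t,A_t(\Xt^{(N)})\big)_{t\leq\tau}\xrightarrow[N\to\infty]{(d)}\big(B_t,A_t(B)+t\Theta\big)_{t\leq\tau}
\end{equation}
in $\Hol$, where $B$ is a Brownian motion with covariance $\Sigma$.

In particular, if $\Xt_{T_1}$ has covariance $CI$ with $C>0$, then
\begin{equation}\label{eq:normalised}
\Big(\delta_{\sqrt{\beta/C}}\big(\Xt^{(N)}_t,A_t(\Xt^{(N)})\big)\Big)_{t\leq\tau}\xrightarrow[N\to\infty]{(d)}\big(W_t,A_t(W)+t\Gamma\big)_{t\leq\tau}
\end{equation}
in the same space, where $W$ is a standard Brownian motion and
\begin{equation}\label{eq:Gamma}
\Gamma=C^{-1}\E\big[A_{T_1}(\Xt)\big].
\end{equation}
\end{theorem}

Statement \eqref{eq:normalised} is Theorem~1.1 of \cite{LS}, with the walk measured from its starting point. We check in Section~\ref{sec:properties} that \eqref{eq:Gamma} is the formula given there. The matrix $\Sigma$ may be singular and $(\xi_n)$ may be periodic. The preliminary reduction of dimension in \cite{LS} is not needed, and it can be performed afterwards, because linear maps commute with the lift and act continuously on rough paths.

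\subsubsection{Some historical background}

Three methods have been used for results of this kind.

\emph{Regeneration.} The proof in \cite{LS} applies the rough Donsker theorem of Breuillard, Friz and Huesmann \cite{BFH} to the chain observed at its return times. That theorem rests on a central limit theorem on nilpotent groups. One then adds the areas of the excursions by the law of large numbers, undoes a random time change and proves tightness for the full chain. The method was extended to hidden Markov walks in \cite{LS2} and to regenerative processes in \cite{LO,Ore}.

\emph{Semigroups.} Ishiwata, Kawabi and Namba \cite{IKN} treat nilpotent covering graphs, with a centring condition for the functional result. They use a realization of the graph which is harmonic in the first layer, Trotter's approximation theorem and a separate tightness argument.

\emph{Martingale approximation of the first level.} This is the method closest to ours. It appears in the work of Kelly and Melbourne \cite{KM} and of Deuschel, Orenshtein and Perkowski \cite{DOP}; see \cite{EFO} for a review and \cite{BBOS} for a recent version for random conductances. The walk is written as a martingale plus a corrector, and the martingale converges by a functional central limit theorem. Its iterated integral is handled by a stability theorem such as that of Kurtz and Protter \cite{KP}. The terms containing the corrector are treated separately, and an ergodic theorem extracts the anomaly from them.

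Several of these works cover situations that ours does not, such as weak moment assumptions or correctors that exist only in an approximate sense.

\subsubsection{Discussion of the simplification}

We correct both levels at once, so that no term is left to be averaged. The limit is then recognised from its martingale property. This removes the functional central limit theorem, the stability theorem and the ergodic theorem from the third method, and no limit theorem takes their place. Besides basic facts on martingales, It\^o integrals and weak convergence, we use only Burkholder's inequality, the Kolmogorov--Lamperti criterion and L\'evy's characterization of Brownian motion.

The ingredients have a history. Martingale approximation goes back to Gordin \cite{Gor}. Solving a Poisson equation by summing up to a hitting time is standard \cite[Chapter~17]{MT}. Second-order correctors, and the identification of limit points through martingales, are classical in homogenization \cite{BLP,PSV}. The last step of Lemma~\ref{lem:ident} uses the fact that a martingale which is too regular must vanish. Lyons and Yang \cite{LY} use this fact to compare two second levels, and it also underlies uniqueness in the stochastic sewing lemma \cite{Le}. Our contribution is the single group-valued corrector \eqref{eq:psi} and the resulting proof, which we have not found in the literature.

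\section{Tools and additional results}\label{sec:tools}

We write $|\cdot|$ for Euclidean norms, so that $|u\otimes w|=|u||w|$. The letter $c$ denotes a finite constant which may change from line to line and depends only on the chain, on $\tau$ and on the exponent $p$ under consideration.

\subsection{The group $G^2(E)$ and its ambient group}\label{sec:group}

Let $H$ be the vector space $E\times(E\otimes E)$ with the group law
\[
(a,b)(a',b')=(a+a',\;b+b'+a\otimes a').
\]
Its identity is $\one=(0,0)$, and $(a,b)^{-1}=(-a,a\otimes a-b)$. The elements $(0,b)$ are central, and the dilations $\delta_r(a,b)=(ra,r^2b)$ are automorphisms. Expectations in $H$ are taken coordinatewise. The product is \emph{affine in each factor}, so a known factor can be taken out of a conditional expectation, on either side.

The function $\norm{(a,b)}=\max(|a|,\sqrt{2|b|})$ satisfies $\norm{\delta_rg}=r\norm{g}$ for $r>0$. It also satisfies $\norm{gg'}\leq\norm{g}+\norm{g'}$, since $2|b+b'+a\otimes a'|\leq(\norm g+\norm{g'})^2$.

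The subgroup $G^2(E)$ consists of the pairs with $b+b^\tr=a\otimes a$. Such a pair is determined by its position $a$ and its area $b-b^\tr$, which are the coordinates used in Theorem~\ref{thm:main}. On $G^2(E)$, the function $\norm\cdot$ is equivalent to the Carnot--Carath\'eodory norm \cite[Section~7.5]{FV}.

For an $H$-valued path or sequence, we write $S_{s,t}=S_s^{-1}S_t$. The lift of a piecewise smooth path $x$ started at $0$ is $(x_t,\int_0^tx_s\otimes dx_s)$. A segment with increment $u$ has lift $e^u=(u,\frac12u\otimes u)$ at its endpoint, and $\norm{e^u}=|u|$. The space $\Hol$ is the closure of the lifts of smooth paths for the distance
\[
\sup_{0\leq s<t\leq\tau}\frac{\norm{S_{s,t}^{-1}S'_{s,t}}}{(t-s)^\alpha}.
\]
It is a Polish space \cite[Chapter~8]{FV}, on which laws are determined by finite-dimensional marginals.

\subsection{Three classical facts}\label{sec:facts}

\begin{enumerate}[(F1)]
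\item \emph{Burkholder's inequality} \cite{Bur}, combined with Minkowski's inequality. For $p\geq2$ and martingale differences $d_k$ in a finite-dimensional space,
\[
\Big|\sum_kd_k\Big|_{L^p}\leq c\,\Big(\sum_k|d_k|_{L^p}^2\Big)^{1/2}.
\]
\item \emph{The Kolmogorov--Lamperti criterion} \cite[Appendix~A]{FV}. Let $S^N$ be continuous $G^2(E)$-valued processes on $[0,\tau]$ started at $\one$. If, for every $p\geq2$, one has $\sup_N\E\norm{S^N_{s,t}}^p\leq c\,(t-s)^{p/2}$ for all $s\leq t$, then $(S^N)$ is tight in $\Hol$ for every $\alpha<1/2$.
\item \emph{L\'evy's characterization} \cite[Theorem~IV.3.6]{RY}. Let $B$ be a continuous martingale started at $0$ such that $B_t\otimes B_t-t\Sigma$ is a martingale. Then $B$ is a Brownian motion with covariance $\Sigma$. (For general $\Sigma$, diagonalize it and note that a coordinate with zero bracket vanishes.)
\end{enumerate}

\subsection{The martingale}\label{sec:martingale}

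Fix $o\in G_0$ and let $T=\inf\{n\geq1:\xi_n=o\}$. We define $v$, $\Sigma$ and $\Theta$ by \eqref{eq:v} and \eqref{eq:constants} under $\Prob_o$. Part (ii) of the next proposition shows that every initial law gives the same values.

Put $\Delta_n=\Xt_n-\Xt_{n-1}$ and $K=\frac12(\Sigma+\Theta)$. The lift of $\Xt$ is
\[
S_t=\Big(\Xt_t,\ \tfrac12\Xt_t\otimes\Xt_t+\tfrac12A_t(\Xt)\Big)
=e^{\Delta_1}\cdots e^{\Delta_n}e^{(t-n)\Delta_{n+1}},\qquad n\leq t\leq n+1 .
\]
We compensate it by setting
\[
Y_t=S_t\,(0,-tK),\qquad g_n=e^{\Delta_n}(0,-K),\qquad\text{so that}\quad Y_n=g_1\cdots g_n .
\]
The $g_n$ are bounded, hence $|Y_n|\leq c\,n^2$ and $Y_T$ is integrable. \emph{The definitions of $v$, $\Sigma$ and $\Theta$ say precisely that $\E_o[Y_T]=\one$.} Define the corrector
\begin{equation}\label{eq:psi}
\psi(x)=\E_x[Y_T]\in H,\qquad x\in G_0 .
\end{equation}
It is bounded because $G_0$ is finite, and $\psi(o)=\one$.

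\begin{proposition}\label{prop:martingale}
For any initial law:
\begin{enumerate}[(i)]
\item the process $Z_n=Y_n\psi(\xi_n)$ is a martingale;
\item $\E[Y_{T_1}]=\one$, so that \eqref{eq:v} and \eqref{eq:constants} return the same $v$, $\Sigma$ and $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Condition $Y_T$ on the first step. If $\xi_1=o$, then $Y_T=g_1=g_1\psi(\xi_1)$. If $\xi_1\neq o$, then $g_2\cdots g_T$ has conditional mean $\psi(\xi_1)$ by (M). Therefore
\begin{equation}\label{eq:harmonic}
\E_x[g_1\psi(\xi_1)]=\psi(x)\qquad\text{for all }x\in G_0 .
\end{equation}
By (M) again, $\E[Z_{n+1}\mid\F_n]=Y_n\,\E[g_{n+1}\psi(\xi_{n+1})\mid\F_n]=Z_n$.

(ii) Since $|Z_{n\wedge T_1}|\leq c\,T_1^2$, optional stopping gives $\E[Y_{T_1}\mid\F_0]\,\psi(\xi_0)=\psi(\xi_0)$. Hence $\E[Y_{T_1}]=\one$. The first level of this identity is \eqref{eq:v}. The symmetric and antisymmetric parts of its second level are \eqref{eq:constants}.
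\end{proof}

The martingale differs from $Y$ by a bounded factor, also at non-integer times. Indeed, with $n=\lceil t\rceil$, $\theta=n-t$ and $\Delta_0=0$,
\begin{equation}\label{eq:rho}
Z_{\lceil t\rceil}=Y_t\,\rho_t,\qquad \rho_t=e^{\theta\Delta_n}(0,-\theta K)\,\psi(\xi_n),\qquad \norm{\rho_t}+\norm{\rho_t^{-1}}\leq c .
\end{equation}

\section{Proof of Theorem~\ref{thm:main} and comments}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The lift of $\Xt^{(N)}$ is $S^N_t=\delta_{N^{-1/2}}S_{Nt}$. The proof has three steps:
\begin{itemize}
\item Lemma~\ref{lem:moments}: a moment bound, which makes $(S^N)$ tight;
\item Lemma~\ref{lem:limit}: every limit point, once compensated, is a martingale;
\item Lemma~\ref{lem:ident}: this property determines its law.
\end{itemize}

\begin{lemma}\label{lem:moments}
For $p\geq2$, $N\geq1$ and $0\leq s\leq t$, we have $\E\norm{S^N_{s,t}}^p\leq c\,(t-s)^{p/2}$.
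\end{lemma}

\begin{proof}
By scaling, it is enough to treat $S$. Write
\[
(\mu_k,\eta_k)=Z_{k-1}^{-1}Z_k=\psi(\xi_{k-1})^{-1}g_k\,\psi(\xi_k).
\]
These variables are bounded, and they have conditional mean $(0,0)$ given $\F_{k-1}$ because $Z$ is a martingale. For $m\leq n$, the group law gives $Z_{m,n}=(M_{m,n},\MM_{m,n})$ with
\[
M_{m,n}=\sum_{m<k\leq n}\mu_k,\qquad
\MM_{m,n}=\sum_{m<k\leq n}\big(\eta_k+M_{m,k-1}\otimes\mu_k\big).
\]
Both are sums of martingale differences. By (F1), $|M_{m,n}|_{L^p}\leq c\,(n-m)^{1/2}$. Each term of the second sum therefore has $L^p$ norm at most $c\,(n-m)^{1/2}$, and (F1) gives $|\MM_{m,n}|_{L^p}\leq c\,(n-m)$. Thus $\E\norm{Z_{m,n}}^p\leq c\,(n-m)^{p/2}$.

If $t-s\geq1$, we use \eqref{eq:rho} to write
\[
S_{s,t}=\rho_s\,Z_{\lceil s\rceil,\lceil t\rceil}\,\rho_t^{-1}\,\big(0,(t-s)K\big).
\]
Hence $\norm{S_{s,t}}\leq\norm{Z_{\lceil s\rceil,\lceil t\rceil}}+c\,(t-s)^{1/2}$, and the claim follows since $\lceil t\rceil-\lceil s\rceil\leq2(t-s)$. If $t-s<1$, then $S_{s,t}$ is the lift of at most two segments, so $\norm{S_{s,t}}\leq c\,(t-s)\leq c\,(t-s)^{1/2}$.
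\end{proof}

By (F2), the sequence $(S^N)$ is tight in $\Hol$. Let $\mathbf B=(B,\BB)$ be a limit in law along a subsequence. It is continuous, takes values in $G^2(E)$ and starts at $\one$. By Fatou's lemma,
\begin{equation}\label{eq:limitmoment}
\E\norm{\mathbf B_{s,t}}^4\leq c\,(t-s)^2 .
\end{equation}

\begin{lemma}\label{lem:limit}
The process $(B_t,\BB_t-tK)$ is a martingale in the filtration of $\mathbf B$.
\end{lemma}

\begin{proof}
Set $Y^N_t=S^N_t(0,-tK)$ and $Z^N_t=\delta_{N^{-1/2}}Z_{\lceil Nt\rceil}$. By \eqref{eq:rho}, we have $Z^N_t=Y^N_t\,\delta_{N^{-1/2}}\rho_{Nt}$, so that
\[
|Z^N_t-Y^N_t|\leq c\,N^{-1/2}\big(1+|\Xt^{(N)}_t|\big).
\]
This tends to $0$ in $L^1$ by Lemma~\ref{lem:moments}.

Fix $s<t\leq\tau$ and a bounded continuous functional $F$ of the path restricted to $[0,s]$. The variable $F(S^N)$ is $\F_{\lceil Ns\rceil}$-measurable, so $\E[(Z^N_t-Z^N_s)F(S^N)]=0$. Consequently
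\[
\E\big[(Y^N_t-Y^N_s)F(S^N)\big]\longrightarrow0 .
\]
The integrands are continuous functionals of $S^N$, and they are bounded in $L^2$ by Lemma~\ref{lem:moments}. We can therefore pass to the limit along the subsequence:
\[
\E\big[\big(B_t-B_s,\ \BB_t-\BB_s-(t-s)K\big)F(\mathbf B)\big]=0 .
\]
As $F$ is arbitrary, this is the martingale property.
\end{proof}

\begin{lemma}\label{lem:ident}
The process $B$ is a Brownian motion with covariance $\Sigma$, and
\[
\BB_t=\int_0^tB_u\otimes dB_u+tK\qquad\text{(It\^o integral).}
\]
\end{lemma}

\begin{proof}
Since $\mathbf B$ takes values in $G^2(E)$ and $K+K^\tr=\Sigma$,
\[
B_t\otimes B_t-t\Sigma=(\BB_t-tK)+(\BB_t-tK)^\tr .
\]
This is a martingale by Lemma~\ref{lem:limit}, and (F3) gives the first claim.

The process $D_t=\BB_t-tK-\int_0^tB_u\otimes dB_u$ is then a continuous square-integrable martingale started at $0$. The second level of $\mathbf B_{s,t}$ is $\BB_{s,t}=\BB_t-\BB_s-B_s\otimes(B_t-B_s)$, so
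\[
D_t-D_s=\BB_{s,t}-(t-s)K-\int_s^t(B_u-B_s)\otimes dB_u .
\]
Each term has $L^2$ norm at most $c\,(t-s)$, by \eqref{eq:limitmoment} and the It\^o isometry. Cut $[0,t]$ into $n$ equal intervals. Martingale increments are orthogonal, so $\E|D_t|^2\leq c\,n\,(t/n)^2$. Letting $n\to\infty$ gives $D=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ident}, the area of $\mathbf B$ is
\[
\BB_t-\BB_t^\tr=A_t(B)+t(K-K^\tr)=A_t(B)+t\Theta .
\]
All limit points of the tight sequence $(S^N)$ thus have the law announced in \eqref{eq:general}, which proves that statement. If $\beta\Sigma=CI$, the dilation $\delta_{\sqrt{\beta/C}}$ turns $\Sigma$ into $I$ and $\Theta$ into $\beta\Theta/C=\Gamma$. This is \eqref{eq:normalised}.
\end{proof}

\subsection{Properties of the area anomaly}\label{sec:properties}

Write $u_k=X_k-X_{k-1}$. Expanding $A_{T_1}(\Xt)=\sum_{k<l}(u_k-v)\wedge(u_l-v)$ in \eqref{eq:Gamma} gives
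\[
\Gamma=C^{-1}\bigg(\E\Big[\sum_{1\leq k<l\leq T_1}u_k\wedge u_l\Big]
+\E\Big[\sum_{1\leq k<l\leq T_1}(u_l-u_k)\wedge v\Big]\bigg).
\]
This is the formula of \cite{LS}. The first term is the mean area of an excursion, and the second is the term denoted there by $\mathbf{Corr}$. For the walk of Section~\ref{sec:example}, we find $\Gamma^{12}=(2q-1)^2/(4q(1-q))$. The value quoted for this example in \cite{LS} is half of this, because the example, unlike the theorem, puts a factor $1/2$ in the area.

The corrector also gives a stationary formula, of the type found in \cite{DOP,IKN}. Let $h$ be the first level of $\psi$ and let $\nu$ be the invariant law of $(\xi_n)$. The first level of \eqref{eq:harmonic} is the linear system $h(x)=\E_x[\Delta_1+h(\xi_1)]$. When the second level of \eqref{eq:harmonic} is averaged over $\nu$, the second level of $\psi$ cancels, and we obtain
\[
K=\E_\nu\big[\tfrac12\Delta_1\otimes\Delta_1+\Delta_1\otimes h(\xi_1)\big],\qquad
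\Theta=\E_\nu\big[\Delta_1\wedge h(\xi_1)\big].
\]

\section{Applications and open questions}\label{sec:appl}

\subsection{Application to hidden Markov walks}

The graph entered the proof only through (M), and boundedness can be relaxed. The same argument therefore gives the convergence of hidden Markov walks, proved by regeneration in \cite{LS2}.

\begin{proposition}
Let $(\xi_n,X_n)$ satisfy \textup{(M)} in its natural filtration, where $(\xi_n)$ is an irreducible chain on a countable set, started at $o$. Assume that $\E_o[T^p]$ and $\sup_x\E_x|X_1-X_0|^p$ are finite for every $p$. Then \eqref{eq:general} holds.
\end{proposition}

\begin{proof}
Let $\nu$ be the invariant law. Stationarity gives $\Prob_\nu(T=k)=\nu(o)\Prob_o(T\geq k)$, so $T$ has all moments under $\Prob_\nu$. Since $\{T\geq k\}\in\F_{k-1}$,
\[
\Big|\sum_{k\leq T}(1+|\Delta_k|)\Big|_{L^p(\Prob_\nu)}\leq c\sum_{k\geq1}\Prob_\nu(T\geq k)^{1/p}<\infty .
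\]
Hence $Y_T$ has all moments under $\Prob_\nu$. It follows that $\psi$ is well defined and, by Jensen's inequality, belongs to every $L^p(\nu)$.

As $\Prob_o(\xi_n=x)\leq\nu(x)/\nu(o)$, the variables $\psi(\xi_n)$ are bounded in every $L^p(\Prob_o)$, uniformly in $n$. The same is then true of $\mu_n$, $\eta_n$, $\rho_t$ and $\rho_t^{-1}$, which are polynomial in the increments and the corrector. The proofs of Proposition~\ref{prop:martingale}(i) and of the three lemmas now apply, with these $L^p$ bounds and H\"older's inequality in place of the pointwise bounds. For example, $|M_{m,k-1}\otimes\mu_k|_{L^p}\leq|M_{m,k-1}|_{L^{2p}}|\mu_k|_{L^{2p}}$.
\end{proof}

\subsection{Open questions}

We used high moments both for tightness and for Lemma~\ref{lem:ident}. Can the martingale $Z$ give an equally short proof in $p$-variation topology, under the optimal assumptions of \cite{Ore}? It would also be interesting to know whether the argument adapts to the Kipnis--Varadhan setting of \cite{DOP}, where an exact corrector need not exist even at the first level.

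\begin{thebibliography}{99}

\bibitem{BBOS} J.~B\"aumler, N.~Berger, T.~Orenshtein and M.~Slowik. Invariance principles for rough walks in random conductances. arXiv:2603.18748, 2026.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.

\bibitem{BFH} E.~Breuillard, P.~Friz and M.~Huesmann. From random walks to rough paths. \emph{Proc. Amer. Math. Soc.}, 137:3487--3496, 2009.

\bibitem{Bur} D.~L.~Burkholder. Martingale transforms. \emph{Ann. Math. Statist.}, 37:1494--1504, 1966.

\bibitem{DOP} J.-D.~Deuschel, T.~Orenshtein and N.~Perkowski. Additive functionals as rough paths. \emph{Ann. Probab.}, 49, 2021. arXiv:1912.09819.

\bibitem{EFO} M.~Engel, P.~K.~Friz and T.~Orenshtein. Nonlinear effects within invariance principles. arXiv:2402.13748, 2024.

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

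\bibitem{Gor} M.~I.~Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.}, 10:1174--1176, 1969.

\bibitem{IKN} S.~Ishiwata, H.~Kawabi and R.~Namba. Central limit theorems for non-symmetric random walks on nilpotent covering graphs: Part~I. arXiv:1806.03804, 2018.

\bibitem{KM} D.~Kelly and I.~Melbourne. Smooth approximation of stochastic differential equations. \emph{Ann. Probab.}, 44:479--520, 2016.

\bibitem{KP} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.}, 19:1035--1070, 1991.

\bibitem{Le} K.~L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem{LO} O.~Lopusanschi and T.~Orenshtein. Ballistic random walks in random environment as rough paths: convergence and area anomaly. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 18, 2021.

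\bibitem{LS} O.~Lopusanschi and D.~Simon. L\'evy area with a drift as a renormalization limit of Markov chains on periodic graphs. \emph{Stochastic Process. Appl.}, 128, 2018. arXiv:1604.08947.

\bibitem{LS2} O.~Lopusanschi and D.~Simon. Area anomaly in the rough path Brownian scaling limit of hidden Markov walks. arXiv:1709.04288, 2017.

\bibitem{LY} T.~J.~Lyons and D.~Yang. On It\^o differential equation in rough path theory. arXiv:1306.2589, 2013.

\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{Ore} T.~Orenshtein. Rough invariance principle for delayed regenerative processes. arXiv:2101.05222, 2021.

\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}. Duke University, 1977.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

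\end{thebibliography}

\end{document}
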